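\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\large The Logarithmic Laplacian and the Whole Dirichlet Spectrum\\ of the Fractional Laplacian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we compare the Dirichlet eigenvalues $\lambda_k^s$ of $(-\Delta)^s$ on a bounded Lipschitz domain $\Omega\subset\R^N$ with the Dirichlet eigenvalues $\lambda_k^L$ of the logarithmic Laplacian. Chen and Weth proved that $\lambda_1^s=1+s\lambda_1^L+o(s)$ as $s\to0$. We show that
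$$
\log\lambda_k^s-s\lambda_k^L\;\asymp\; s\log\bigl(1+s\,k^{-1/N}\bigr)\qquad\text{for all $k\in\N$ and all $s>0$,}
$$
with upper and lower constants depending only on $\Omega$. This follows from a stronger fact: the functions $s\mapsto(\lambda_k^s)^{1/(2s)}$ are bi-Lipschitz on the whole half-line, uniformly in $k$. We also obtain a rate for the eigenfunctions. Finally, we show that the Lipschitz condition on the boundary cannot be replaced by any weaker modulus of continuity.
\end{abstract}

\section{Introduction and main results}

The powers of the Laplacian form a scale of operators which joins nonlocal problems of very small order to the classical membrane and plate problems, and much recent work asks how the associated Dirichlet problems vary along this scale. Recall that $(-\Delta)^s$, $s>0$, has the symbol $|\xi|^{2s}$. Its derivative at $s=0$ is the \emph{logarithmic Laplacian} $L_\Delta$ of Chen and Weth \cite{CW}, with symbol $2\log|\xi|$. In terms of the unitary Fourier transform, the corresponding forms are
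$$
\cE_s(u,v)=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\,d\xi,\qquad
\cE_L(u,v)=\int_{\R^N}2\log|\xi|\;\widehat u\,\overline{\widehat v}\,d\xi .
$$
If $\Omega\subset\R^N$, $N\ge1$, is a bounded domain, the closures of these forms on $C_c^\infty(\Omega)$ define selfadjoint operators in $L^2(\Omega)$ with discrete spectrum. We denote their eigenvalues, in increasing order and with multiplicity, by $\lambda_k^s(\Omega)$ and $\lambda_k^L(\Omega)$, $k\in\N$. We write $L_\Omega$ for the second operator and $(\varphi_k)_k$ for a corresponding orthonormal basis of eigenfunctions. On Lipschitz domains, $L_\Omega$ is the Dirichlet realization studied in \cite{CW}, by \cite[Theorem 3.1]{CW}.

The link between the two eigenvalue problems was found in \cite[Theorem 1.5]{CW}. It states that, on a bounded Lipschitz domain,
\begin{equation}\label{eq:CW}
\lambda_1^s(\Omega)=1+s\lambda_1^L(\Omega)+o(s)\quad\text{and}\quad u_s\to\varphi_1\ \text{ in $L^2(\Omega)$}\qquad\text{as $s\to0^+$,}
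\end{equation}
where $u_s$ and $\varphi_1$ are the nonnegative normalized first eigenfunctions. Feulefack, Jarohs and Weth \cite{FJW} extended this result to every fixed index $k$. For the related operator $\partial_s(-\Delta)^s$ and its nonlinear versions, Daoud and Hajaiej \cite{DH} recently obtained convergence rates and first order laws, again for fixed $k$.

These results leave open how the error depends on $k$. The linear approximation in \eqref{eq:CW} cannot be uniform in $k$, since $\lambda_k^s$ grows like a power of $k$ and $\lambda_k^L$ only like $\log k$. The natural approximation is $\exp(s\lambda_k^L)$, and our first result gives the exact order of its error for all values of both parameters.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. Then there are constants $c,C>0$, depending only on $\Omega$, such that the following holds for every $k\in\N$.
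\begin{enumerate}
\item[(i)] For every $s>0$,
\begin{equation}\label{eq:main}
c\,s\log\bigl(1+s\,k^{-1/N}\bigr)\le\log\lambda_k^s(\Omega)-s\lambda_k^L(\Omega)\le C\,s\log\bigl(1+s\,k^{-1/N}\bigr).
\end{equation}
\item[(ii)] If $0<s\le1$, then every $L^2$-normalized eigenfunction $u$ corresponding to $\lambda_k^s(\Omega)$ belongs to the operator domain of $L_\Omega$, and
$$
\|L_\Omega u-\lambda_k^L(\Omega)u\|_{L^2(\Omega)}\le C\,s\,k^{-1/(2N)}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}{\rm
For $s\le1$, both sides of \eqref{eq:main} are of order $s^2k^{-1/N}$. Along an arbitrary sequence of pairs $(s,k)$, we have $\lambda_k^s/\exp(s\lambda_k^L)\to1$ if and only if $s^2k^{-1/N}\to0$. By the spectral theorem, (ii) implies that
$$
\dist_{L^2}\bigl(u,\ {\rm span}\{\varphi_j: |\lambda_j^L-\lambda_k^L|<\gamma\}\bigr)\le C\gamma^{-1}s\,k^{-1/(2N)}\qquad\text{for every $\gamma>0$.}
$$
In particular, since $\lambda_1^L$ is simple \cite[Theorem 1.4]{CW}, the case $k=1$ sharpens \eqref{eq:CW} to $\lambda_1^s=1+s\lambda_1^L+O(s^2)$ and $\|u_s-\varphi_1\|_{L^2}=O(s)$. We do not prove a matching lower bound in (ii).}
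\end{remark}

We shall deduce \eqref{eq:main} from a comparison between any two orders. For this we introduce the \emph{eigenfrequencies}
$$
\mu_k(s)=\mu_k(s,\Omega):=\lambda_k^s(\Omega)^{\frac1{2s}}\quad\text{for $s>0$},\qquad \mu_k(0):=\exp\bigl(\tfrac12\lambda_k^L(\Omega)\bigr).
$$

\begin{theorem}\label{thm:bilip}
Let $\Omega\subset\R^N$ be a bounded Lipschitz domain. Then there are constants $c,C>0$, depending only on $\Omega$, such that
\begin{equation}\label{eq:bilip}
c\,(t-s)\le\mu_k(t)-\mu_k(s)\le C\,(t-s)\qquad\text{for all $k\in\N$ and $0\le s<t<\infty$.}
\end{equation}
\end{theorem}

The values $0$, $1$ and $2$ of the order correspond to the logarithmic Laplacian, the fixed membrane and the clamped plate. Let us compare \eqref{eq:bilip} with what is known. The monotonicity of $\mu_k$ on $(0,1]$ goes back to DeBlassie \cite{DB} and to Z.-Q. Chen and Song \cite{CS}, who also gave a reverse inequality up to a multiplicative constant; see \cite{MN} for strict inequalities. Kwa\'snicki and Wszo{\l}a \cite{KW} recently placed $\mu_k(s)^2$, $0<s<1$, between the $k$-th Neumann and Dirichlet eigenvalues of $-\Delta$. For $\Omega=(-1,1)$ and fixed $s\in(0,1)$, Kwa\'snicki \cite{K2} proved that
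$$
\mu_k(s)=\frac{k\pi}2-\frac{(1-s)\pi}4+o(1)\qquad\text{as $k\to\infty$,}
$$
see also \cite{Z}. This formula is the model for Theorem~\ref{thm:bilip}. In higher dimensions, the trace asymptotics in \cite{BKS,FG} describe averages over $k$ for a fixed order. To our knowledge, neither inequality in \eqref{eq:bilip} was known for $N\ge2$, even for smooth domains and $0\le s<t\le 1$.

Our last result shows that the regularity assumption is optimal in the scale of moduli of continuity. For instance, Theorems~\ref{thm:main} and \ref{thm:bilip} fail on a domain which is of class $C^{0,\alpha}$ for every $\alpha<1$.

\begin{theorem}\label{thm:sharp}
Let $N\ge2$, and let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing with $\varpi(t)/t\to\infty$ as $t\to0$. Then there is a continuous function $R:S^{N-1}\to[1,3]$ with $|R(\theta)-R(\theta')|\le\varpi(|\theta-\theta'|)$ for $\theta\ne\theta'$ such that the domain $\Omega=\{r\theta:\theta\in S^{N-1},\ 0\le r<R(\theta)\}$ satisfies
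$$
\sup_{k\in\N}\,k^{1/N}\bigl(\log\lambda_k^s(\Omega)-s\lambda_k^L(\Omega)\bigr)=\infty\qquad\text{for every $s>0$.}
$$
\end{theorem}

Let us describe the proof of Theorem~\ref{thm:bilip}. If $u$ is an eigenfunction with frequency $\mu$, the rate of change of $\mu$ with the order measures how far $|\widehat u|^2$ spreads away from the sphere $\{|\xi|=\mu\}$. To control this spread we use the distributions
$$
\bigl((-\Delta)^s-\mu^{2s}\bigr)u\qquad\text{and}\qquad(-\Delta-\mu^2)u.
$$
They are supported on opposite sides of $\partial\Omega$, although the quotient of their symbols is positive. A flow transversal to $\partial\Omega$ separates the supports, and the resulting orthogonality carries an estimate at infinite frequency down to the frequency $\mu$ and below. This gives the upper bound. The lower bound comes from a Rellich type identity and Kolmogorov's inequality for intermediate derivatives. Uniformity for large $s$ is achieved by using band-limited vector fields.

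Some ingredients have a history. The estimate at infinite frequency adapts Savar\'e's inward difference quotients \cite{S}, which were applied to $(-\Delta)^s$ by Borthagaray and Nochetto \cite{BN}. The quotient of the two symbols is central in Kwa\'snicki's analysis of the half-line \cite{K1}. The commutator form $\cP$ below corresponds to the one in the fractional Pohozaev identities of \cite{RS,DFW}, but we need no boundary traces.

The plan of the paper is the following. Section~\ref{sec:basic} contains basic facts on eigenfrequencies and flows. In Section~\ref{sec:fourier} we estimate the Fourier transform of an eigenfunction from above and below. Theorems~\ref{thm:bilip} and \ref{thm:main} are proved in Section~\ref{sec:order}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

All functions of $x$ are real-valued. We write $B_r$ for the open ball of radius $r$ centered at $0$, $t_\pm=\max\{\pm t,0\}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $\omega(D)$ denotes the Fourier multiplier with symbol $\omega$.

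\section{Basic properties of eigenfrequencies and flows}\label{sec:basic}

For $\|u\|_{L^2}=1$ we consider the power means
$$
M_s(u):=\Bigl(\int_{\R^N}|\xi|^{2s}|\widehat u|^2d\xi\Bigr)^{\frac1{2s}}\quad(s>0),\qquad M_0(u):=\exp\int_{\R^N}\log|\xi|\,|\widehat u|^2d\xi .
$$
The min-max principle then reads
\begin{equation}\label{eq:minmax}
\mu_k(s)=\inf_{\substack{V\subset C_c^\infty(\Omega)\\ \dim V=k}}\ \max_{\substack{u\in V\\ \|u\|_{L^2}=1}}M_s(u)\qquad\text{for $s\ge0$.}
\end{equation}
If $\Omega$ is Lipschitz and $s>0$, the form domain of $\cE_s$ is
$$
\cH_0^s(\Omega):=\{u\in H^s(\R^N):\supp u\subset\overline\Omega\},
$$
because $C_c^\infty(\Omega)$ is dense in this space \cite[Theorem 3.29]{M}.

\begin{lemma}\label{lem:basic}
Let $\Omega$ be a bounded domain and $k\in\N$.
\begin{enumerate}
\item[(i)] $\mu_k(s,\Omega)$ is nondecreasing in $s$ and nonincreasing in $\Omega$, and $\mu_k(s,r\Omega)=r^{-1}\mu_k(s,\Omega)$ for $r>0$.
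\item[(ii)] There is $c=c(\Omega)>0$ with $\mu_1(s)\ge c(1+s)$ for all $s\ge0$.
\item[(iii)] If $\Omega$ is Lipschitz, then $\mu_k$ is continuous on $[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:minmax} and Jensen's inequality.

(ii) We have $\mu_1(0)>0$, since $|\widehat u|^2\le(2\pi)^{-N}|\Omega|$ for normalized $u\in C_c^\infty(\Omega)$. For $n\in\N$, Taylor's formula in $x_1$ and Young's inequality give $\|u\|_{L^2}\le\frac{(\diam\Omega)^n}{n!}\|\partial_1^nu\|_{L^2}$. Hence $\mu_1(n)\ge n/(e\diam\Omega)$, and the claim follows from (i).

(iii) For fixed $V$, the maximum in \eqref{eq:minmax} is continuous in $s\in[0,\infty)$. So $\mu_k$ is upper semicontinuous, and thus right continuous by (i). Now let $0<s_n\uparrow s$. The first $k$ orthonormal eigenfunctions of order $s_n$ are bounded in $\cH_0^{s_1}(\Omega)$. Along a subsequence they converge in $L^2$ to an orthonormal system. By Fatou's lemma, every normalized $u$ in its span lies in $\cH_0^s(\Omega)$ and satisfies $M_s(u)\le\lim_n\mu_k(s_n)$. Hence $\mu_k(s)\le\lim_n\mu_k(s_n)$, which gives left continuity.
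\end{proof}

From now until the end of Section~\ref{sec:order}, $\Omega$ is a bounded Lipschitz domain. The assertions of Theorems~\ref{thm:main} and \ref{thm:bilip} are unaffected by a dilation of $\Omega$, so by Lemma~\ref{lem:basic} we may assume that $\mu_1(s)\ge1+s$ for all $s\ge0$. Accordingly, we consider parameters
$$
s>0\qquad\text{and}\qquad\mu\ge\sigma:=1+s .
$$
\emph{The constants $c,C>0$ may change from line to line, but they never depend on $s$, on $\mu$ or on the eigenfunction under consideration.}

Let
$$
E(t):=\frac{e^t-1}t=\int_0^1e^{\tau t}d\tau,\qquad\beta(t):=\frac{E'(t)}{E(t)}=\frac1{1-e^{-t}}-\frac1t .
$$
We shall use the elementary inequalities
\begin{equation}\label{eq:E}
\begin{gathered}
\frac{e^{t_+}}{1+|t|}\le E(t)\le e^{t_+},\qquad|E(t)-1|\le\tfrac12|t|e^{t_+},\\
0<\beta<1,\qquad\beta(t)\ge\tfrac12\ \text{ for $t\ge0$},\qquad\beta(t)\le|t|^{-1}\ \text{ for $t<0$.}
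\end{gathered}
\end{equation}
In terms of the variable $z=z(\xi):=\log(|\xi|/\mu)$, we define the symbol
$$
m:=\frac{(|\xi|/\mu)^{2s}-1}{2s}=zE(2sz)
$$
and the three positive weights
$$
p:=(1+|z|)E(2sz),\qquad q:=e^{2sz_+},\qquad b:=\frac{|\xi|^2-\mu^2}m=2\mu^2\frac{E(2z)}{E(2sz)} .
$$
For $\omega\in\{p,q,b\}$ we put $\langle f,g\rangle_\omega:=\int\omega\widehat f\,\overline{\widehat g}\,d\xi$, with norm $\|\cdot\|_\omega$. For fixed $s$ and $\mu$, the norms $\|\cdot\|_p$ and $\|\cdot\|_q$ are equivalent to that of $H^s(\R^N)$, and $\|\cdot\|_b$ is equivalent to that of $H^{1-s}(\R^N)$. We also put
$$
Q(f,g):=\int_{\R^N}m\widehat f\,\overline{\widehat g}\,d\xi=\frac{\mu^{-2s}\cE_s(f,g)-\langle f,g\rangle_{L^2}}{2s},\qquad Q(f):=Q(f,f).
$$

Next we construct flows which push $\Omega$ into itself. Let $d(x):=\dist(x,\R^N\setminus\Omega)-\dist(x,\Omega)$ be the signed distance to the boundary.

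\begin{lemma}\label{lem:field}
There are $\delta\in(0,1)$, $\kappa>0$ and a real vector field $X$ with $\widehat X\in C_c^\infty(B_\kappa)$ such that, for every $a\in\R^N$ with $|a|\le1$, the flow $(\Phi_h)_{h\in\R}$ of $X+a$ satisfies
\begin{equation}\label{eq:inward}
d(\Phi_h(x))\ge\min\{d(x)+h,\delta\}\qquad\text{if $h\ge0$ and $d(x)>-\delta$.}
\end{equation}
\end{lemma}

\begin{proof}
Near a boundary point, $\Omega$ is the epigraph of an $L$-Lipschitz function in the direction of a unit vector $v$. At almost every nearby point, $\nabla d$ is the normal, oriented towards $\Omega$, of a ball touching the graph from one side. Therefore $v\cdot\nabla d\ge(1+L^2)^{-1/2}$ a.e. there. A partition of unity yields $\delta$ and a field $X_0\in C_c^\infty$ with $X_0\cdot\nabla d\ge3$ a.e. in $\{|d|<\delta\}$. Let $X:=\chi(D/\kappa)X_0$, where $\chi\in C_c^\infty(B_1)$ is real and even with $\chi(0)=1$, and $\kappa$ is so large that $|X-X_0|\le1$. Then $(X+a)\cdot\nabla d\ge1$ a.e. in $\{|d|<\delta\}$. By Fubini's theorem, this gives \eqref{eq:inward} for almost every $x$, and by continuity for all $x$.
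\end{proof}

We fix $\delta$, $\kappa$ and $X$; they depend only on $\Omega$. With a field $Y=X+a$, $|a|\le1$, we associate the unitary group on $L^2(\R^N)$ and its generator given by
$$
U_hf:=(\det\Phi_{-h}')^{1/2}\,f\circ\Phi_{-h},\qquad Af:=-Y\cdot\nabla f-\tfrac12({\rm div}\,Y)f .
$$
The group acts on the Schwartz space and on tempered distributions, it is strongly continuous on every space $H^t(\R^N)$, and $\supp U_hf=\Phi_h(\supp f)$. The point of the next lemma is the uniformity of the constants.

\begin{lemma}\label{lem:comm}
Let $\omega\in\{p,q,b\}$ and $h\in\R$.
\begin{enumerate}
\item[(i)] $\|U_hf\|_\omega\le e^{C_0\sigma|h|}\|f\|_\omega$ with a constant $C_0=C_0(\Omega)\ge1$.
\item[(ii)] $\|\langle D\rangle^{-1}Af\|_\omega\le C\|f\|_\omega$ and $\|Af\|_\omega\le C\|\langle D\rangle f\|_\omega$. If $\supp\widehat f\subset\overline{B_r}$, then $\supp\widehat{Af}\subset\overline{B_{r+\kappa}}$.
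\item[(iii)] There is a bilinear form $\cP$ on $H^s(\R^N)$ with $|\cP(f,g)|\le C\|f\|_q\|g\|_q$ and
$$
Q(U_hf,U_hg)-Q(f,g)=\int_0^h\cP(U_tf,U_tg)\,dt .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
By density, it suffices to consider Schwartz functions. We have
\begin{equation}\label{eq:Ahat}
\widehat{Af}(\xi)=-ia\cdot\xi\,\widehat f(\xi)+\int_{\R^N}K(\xi,\eta)\widehat f(\eta)\,d\eta,\qquad K(\xi,\eta):=-\frac{i\,\widehat X(\xi-\eta)\cdot(\xi+\eta)}{2(2\pi)^{N/2}} .
\end{equation}
Since $A$ is skew-symmetric, it follows that
\begin{equation}\label{eq:commutator}
\langle Af,g\rangle_\omega+\langle f,Ag\rangle_\omega=\iint\bigl(\omega(\xi)-\omega(\eta)\bigr)K(\xi,\eta)\widehat f(\eta)\overline{\widehat g(\xi)}\,d\eta\,d\xi .
\end{equation}
The form $\cP(f,g):=Q(Af,g)+Q(f,Ag)$ is given by the same formula with $m$ in place of $\omega$.

By \eqref{eq:E}, we have $2\alpha\beta(2\alpha z)\le\min\{2\sigma,1/z_-\}\le3\sigma/(1+\sigma z_-)$ for $\alpha\in\{1,s\}$. Hence each of the three weights satisfies
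\begin{equation}\label{eq:logder}
|\partial_z\log\omega|\le\frac{4\sigma}{1+\sigma z_-}.
\end{equation}
Let $|\xi-\eta|\le\kappa$. Denote by $t>0$ the smaller and by $r$ the larger of $|\xi|$, $|\eta|$, and put $\ell:=\max\{1,\log\frac1t\}$. By \eqref{eq:logder},
$$
\Bigl|\log\frac{\omega(\xi)}{\omega(\eta)}\Bigr|\le4I,\qquad I:=\int_t^r\frac{\sigma\,d\tau}{\tau\bigl(1+\sigma(\log\frac\mu\tau)_+\bigr)}\le\sigma\log\frac rt .
$$
The integrand is at most $\sigma/\tau\le e$ for $\tau\ge\mu/e$, at most $1/\tau\le e$ for $1/e\le\tau\le\mu/e$, and at most $1/(\tau\log\frac1\tau)$ for $\tau\le1/e$. Thus $e^I\le e^{e\kappa}\ell$, and so
\begin{equation}\label{eq:ratio}
\max\{\omega(\xi),\omega(\eta)\}\le C\ell^2\sqrt{\omega(\xi)\omega(\eta)} .
\end{equation}
Moreover, $(r+t)\log\frac rt\le2\kappa+\kappa\log(1+\frac\kappa t)\le C\ell$. Using also that $0<\partial_zm\le q$ and that $q$ is nondecreasing in $z$, we obtain
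\begin{equation}\label{eq:diff}
\begin{aligned}
|\xi+\eta|\,|\omega(\xi)-\omega(\eta)|&\le C\sigma\ell^3\sqrt{\omega(\xi)\omega(\eta)},\\
|\xi+\eta|\,|m(\xi)-m(\eta)|&\le C\ell^3\sqrt{q(\xi)q(\eta)} .
\end{aligned}
\end{equation}
The kernel $\ell^3\,1_{\{|\xi-\eta|\le\kappa\}}$ defines a bounded operator on $L^2(\R^N)$, as it is the sum of the convolution kernel $1_{\{|\xi-\eta|\le\kappa\}}$ and a Hilbert--Schmidt kernel. Consequently, \eqref{eq:commutator} and \eqref{eq:diff} give $|\langle Af,f\rangle_\omega|\le C_0\sigma\|f\|_\omega^2$ and the bound for $\cP$. Now (i) and (iii) follow by differentiating $\|U_hf\|_\omega^2$ and $Q(U_hf,U_hg)$ in $h$. Finally, (ii) follows in the same way from \eqref{eq:Ahat} and \eqref{eq:ratio}, since $|\xi+\eta|\le C\min\{\langle\xi\rangle,\langle\eta\rangle\}$ for $|\xi-\eta|\le\kappa$.
\end{proof}

\section{Fourier estimates for Dirichlet eigenfunctions}\label{sec:fourier}

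In this section, $s>0$ and $u\in\cH_0^s(\Omega)$ is an $L^2$-normalized eigenfunction of $(-\Delta)^s$ with eigenvalue $\mu^{2s}$. Then $\mu\ge\sigma$ by our normalization of $\Omega$, and
\begin{equation}\label{eq:eigen}
Q(u,f)=0\quad\text{for all $f\in\cH_0^s(\Omega)$},\qquad\|u\|_q^2\le\int_{\R^N}(1+e^{2sz})|\widehat u|^2d\xi=2 .
\end{equation}
In particular, the distribution $g:=m(D)u$ vanishes in $\Omega$. Our aim is to show that
$$
J(u):=\int_{\R^N}w\,|\widehat u|^2d\xi,\qquad w:=2z^2E'(2sz)=2\beta(2sz)\,z^2E(2sz),
$$
is comparable to $1/\mu$. The main object is the nonnegative measure
$$
d\nu:=b\,|\widehat g|^2d\xi=m\,(|\xi|^2-\mu^2)\,|\widehat u|^2d\xi=2\mu^2z^2E(2sz)E(2z)\,|\widehat u|^2d\xi .
$$
We fix a smooth probability density $\psi$ supported in $B_{1/3}$, and we let $S_h$ denote convolution with $h^{-N}\psi(\cdot/h)$. We start with two estimates of Rellich type.

\begin{lemma}\label{lem:rellich}
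\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{h\to0^+}h\|S_hg\|_b^2\le C$.
\item[(ii)] The form $\cP$ associated with $Y=X$ satisfies $\cP(u,u)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof the symbols $o$ and $O$ refer to $h\to0^+$ and may depend on $s$, $\mu$ and $u$. These terms disappear in the limit.

(i) Let $Y=X+a$ with $|a|\le1$. For $h\ge0$ we have $U_hu\in\cH_0^s(\Omega)$ by \eqref{eq:inward}. Hence \eqref{eq:eigen} and Lemma~\ref{lem:comm}(iii) yield
\begin{equation}\label{eq:savare}
Q(U_hu-u)=Q(U_hu)=h\cP(u,u)+o(h).
\end{equation}
Since $u$ has compact support, $\widehat{U_hu}-\widehat u=O(h)$ uniformly on the ball $\{z\le1\}$. On this ball $p$ and $m$ are bounded, and outside of it $p\le2m$. Therefore
$$
\|U_hu-u\|_p^2\le2Q(U_hu-u)+O(h^2)\le Ch+o(h).
$$
We now apply $S_h$ to the identity
$$
Au=\frac{U_hu-u}h+A\,\frac1h\int_0^h(u-U_tu)\,dt .
$$
By Lemma~\ref{lem:comm}(ii), $\|S_hAf\|_p\le Ch^{-1}\|f\|_p$ for $h\le1$, and so $\limsup_{h\to0^+}h\|S_hAu\|_p^2\le C$. The generators associated with $X$ and $X+e_i$ differ by $\partial_i$. Hence
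$$
\limsup_{h\to0^+}h\|S_h\partial_iu\|_p^2\le C\qquad\text{for $i=1,\dots,N$.}
$$
Since $|m|\le p$, we have $\|S_hg\|_b^2\le\sum_i\|S_h\partial_iu\|_p^2+\mu^2\|u\|_p^2$, and (i) follows.

(ii) Let $Y=X$, and fix $\eps_0>0$ with $\eps_0|x|\le\frac12$ on $\Omega$. By \eqref{eq:inward}, the normalized function $v_h(x):=e^{-N\eps_0h/2}(U_hu)(e^{-\eps_0h}x)$ lies in $\cH_0^s(\Omega)$ for small $h>0$. As before, $\widehat{v_h}-\widehat u=O(h)$ on $B_\mu$. Since $m\ge0$ outside $B_\mu$, we get $Q(v_h)=Q(v_h-u)\ge-O(h^2)$. On the other hand, scaling gives
$$
1+2sQ(v_h)=e^{-2s\eps_0h}\bigl(1+2sQ(U_hu)\bigr),
$$
so that $Q(v_h)=h(\cP(u,u)-\eps_0)+o(h)$ by \eqref{eq:savare}. Thus $\cP(u,u)\ge\eps_0$.
\end{proof}

From now on, $U_h$, $A$ and $\cP$ refer to $Y=X$. Lemma~\ref{lem:rellich}(i) controls $\nu(B_\rho)/\rho$ only in the limit $\rho\to\infty$. The key step is to extend this bound to finite radii.

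\begin{proposition}\label{prop:growth}
We have $\nu(B_\rho)\le C\rho$ for all $\rho\ge\sigma$. In particular, $u\in H^t(\R^N)$ for $t<s+\frac12$.
\end{proposition}

\begin{proof}
We may assume that $\rho\ge2C_0\sigma$. Let $0<h<\delta$ and $g_h:=S_hg$. Since $g$ vanishes in $\Omega$ and $b(D)g_h=S_h(-\Delta-\mu^2)u$, we have
$$
\supp g_h\subset\{d\le h/3\},\qquad\supp b(D)g_h\subset\{d\ge-h/3\}.
$$
For $t\ge h$, the function $U_tb(D)g_h$ is supported in $\{d\ge2h/3\}$ by \eqref{eq:inward}. Consequently,
\begin{equation}\label{eq:orth}
\langle U_{-t}g_h,g_h\rangle_b=\langle g_h,U_tb(D)g_h\rangle_{L^2}=0\qquad\text{for $t\ge h$.}
\end{equation}
By Lemma~\ref{lem:comm}(i), the integral $f:=\int_0^\infty e^{-\rho t}U_{-t}g_h\,dt$ converges in $H^{1-s}(\R^N)$. It belongs to the domain of the generator in this space, and $(\rho+A)f=g_h$. Differentiating the bound of Lemma~\ref{lem:comm}(i) at zero gives $|\langle Af,f\rangle_b|\le C_0\sigma\|f\|_b^2\le\frac\rho2\|f\|_b^2$. Together with \eqref{eq:orth}, this shows that
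$$
\frac\rho2\|f\|_b^2\le\langle f,g_h\rangle_b=\int_0^he^{-\rho t}\langle U_{-t}g_h,g_h\rangle_b\,dt\le h\|g_h\|_b^2 .
$$
Moreover, by Lemma~\ref{lem:comm}(ii),
$$
\|1_{B_\rho}(D)g_h\|_b\le\rho\|f\|_b+2\rho\|\langle D\rangle^{-1}Af\|_b\le C\rho\|f\|_b .
$$
Hence $\|1_{B_\rho}(D)g_h\|_b^2\le C\rho\,h\|g_h\|_b^2$. As $h\to0^+$, the left hand side tends to $\nu(B_\rho)$, and Lemma~\ref{lem:rellich}(i) gives the first claim. The second follows by summing over dyadic shells, since $m\,(|\xi|^2-\mu^2)$ grows like $|\xi|^{2s+2}$.
\end{proof}

\begin{corollary}\label{cor:moments}
We have
$$
\int(1+z_+)^4e^{-\frac32z_+}d\nu\le C\mu\quad\text{for $s>0$},\qquad\int(1+|z|)^4e^{-\frac32z_+}d\nu\le C\mu\quad\text{for $0<s\le1$.}
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:growth}, $\nu(\{z<j\})\le C\mu e^j$ for every integer $j$ with $\mu e^j\ge\sigma$. Summing over the shells $\{j-1\le z<j\}$ gives the first bound. For $s\le1$, it also gives the second bound on the region $\{|\xi|\ge2\}$. The region $\{\mu^{-2}\le|\xi|<2\}$ contributes at most $C(1+\log\mu)^4\nu(B_2)\le C\mu$. On $\{|\xi|<\mu^{-2}\}$ we use $|m|\le|z|$ and $|\widehat u|\le C$, which leads to a contribution of at most $C\mu^{2-2N}(1+\log\mu)^5\le C\mu$.
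\end{proof}

We can now bound $J(u)$ from above.

\begin{proposition}\label{prop:upper}
We have $J(u)\le C/\mu$. Moreover,
\begin{equation}\label{eq:dual}
|Q(u,f)|\le C\mu^{-1/2}\|f\|_p\quad\text{and}\quad|Q(u,f)|\le C\sigma^{-1}\|f\|_q\qquad\text{for $f\in H^s(\R^N)$.}
\end{equation}
\end{proposition}

\begin{proof}
The lower bound for $E(2z)$ in \eqref{eq:E} gives
\begin{equation}\label{eq:density}
z^2E(2sz)\,|\widehat u|^2d\xi\le\mu^{-2}(1+|z|)\,e^{-2z_+}d\nu .
\end{equation}
Thus $J(u)\le2\mu^{-2}\int\beta(2sz)(1+|z|)e^{-2z_+}d\nu$. If $s\le1$, we use $\beta<1$ and the second bound of Corollary~\ref{cor:moments}. If $s\ge1$, we use the first bound and the fact that $\beta(2sz)(1+|z|)\le2$ for $z<0$. In both cases $J(u)\le C/\mu$.

By the Cauchy--Schwarz inequality, \eqref{eq:dual} amounts to bounds for $\int\frac{m^2}\omega|\widehat u|^2d\xi$ with $\omega=p,q$. By \eqref{eq:density} and Corollary~\ref{cor:moments},
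$$
\int\frac{m^2}p|\widehat u|^2d\xi=\int\frac{z^2E(2sz)}{1+|z|}|\widehat u|^2d\xi\le\mu^{-2}\int e^{-2z_+}d\nu\le\frac C\mu .
$$
If $s\le1$, the inequality $m^2/q\le z^2E(2sz)$ gives $\int\frac{m^2}q|\widehat u|^2d\xi\le C/\mu\le C\sigma^{-2}$ in the same way. If $s\ge1$, the bound $C\sigma^{-2}$ follows from $|m|\le q/(2s)$ and \eqref{eq:eigen}.
\end{proof}

For the lower bound we need Kolmogorov's inequality \cite{Ko}: if $n\ge3$ and $T\in C^n(\R)$ is bounded together with $T^{(n)}$, then
\begin{equation}\label{eq:kolm}
\|T''\|_{L^\infty}\le\frac\pi2\,\|T\|_{L^\infty}^{1-2/n}\,\|T^{(n)}\|_{L^\infty}^{2/n}.
\end{equation}
The idea is that $h\mapsto Q(u,U_hu)$ has a corner of definite size at $h=0$, which frequencies of order $\mu$ alone cannot produce.

\begin{proposition}\label{prop:lower}
We have $J(u)\ge c/\mu$.
\end{proposition}

\begin{proof}
Put $\vartheta:=\sqrt{\mu J(u)}$, so that $\vartheta\le C$ by Proposition~\ref{prop:upper}. We write $u=u_0+u_1$ with $\widehat{u_0}=1_{\{z\le1\}}\widehat u$. For $z\ge1$ we have $w\ge zm\ge m\ge1$ by \eqref{eq:E}, hence $p\le2w$ and $q=1+2sm\le2\sigma w$. Since $\sigma\le\mu$, this gives
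\begin{equation}\label{eq:u1}
\|u_1\|_p\le C\vartheta\mu^{-1/2},\qquad\|u_1\|_q\le C\vartheta .
\end{equation}
By Lemma~\ref{lem:comm}(ii), the Fourier transform of $A^ju_0$ is supported in $\{|\xi|\le e\mu+j\kappa\}$, and
\begin{equation}\label{eq:u0}
\|A^ju_0\|_q\le2(C\mu)^j\qquad\text{for $0\le j\le4\mu$.}
\end{equation}
We consider the functions
$$
F(h):=Q(u,U_hu),\qquad G(h):=Q(u,U_hu_0),\qquad h\in\R .
$$
By \eqref{eq:dual}, \eqref{eq:u1} and Lemma~\ref{lem:comm}(i),
\begin{equation}\label{eq:FG}
|F(h)-G(h)|\le C\vartheta\mu^{-1}e^{C_0\sigma|h|}.
\end{equation}

We first describe the corner of $F$. For $h\ge0$, \eqref{eq:eigen} and Lemma~\ref{lem:comm}(iii), applied to $u$ and $U_{-h}u$, yield
\begin{equation}\label{eq:F}
F(h)=0,\qquad F(-h)=-\int_0^h\cP(U_tu,U_{t-h}u)\,dt .
\end{equation}
In particular, $|F(h)|\le C|h|e^{C_0\sigma|h|}$ on $\R$. For $|t|\le1/\mu$ we have $\sigma|t|\le1$, and thus $\|U_tu-u\|_q\le C(\mu|t|+\vartheta)$ by \eqref{eq:u1} and \eqref{eq:u0}. Hence \eqref{eq:F} and Lemma~\ref{lem:rellich}(ii) imply that
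\begin{equation}\label{eq:corner}
|F(-h)|\ge h\,(c-C\mu h-C\vartheta)\qquad\text{for $0\le h\le1/\mu$.}
\end{equation}

Next we apply \eqref{eq:kolm} to
$$
T(h):=G(h)\,e^{-\sigma^2h^2}\,\frac{\sin\mu h}{\mu h},\qquad\text{with } n:=\lceil\mu/\sigma\rceil+2 .
$$
Since $|G(h)|\le C(|h|+\mu^{-1})e^{C_0\sigma|h|}$, we have $\|T\|_{L^\infty}\le C/\mu$. Note that $n\le n\sigma\le4\mu$, and let $0\le j\le n$. By \eqref{eq:dual} and \eqref{eq:u0},
$$
|G^{(j)}(h)|=|Q(u,U_hA^ju_0)|\le C\sigma^{-1}(C\mu)^je^{C_0\sigma|h|}.
$$
Cauchy's estimate on a circle of radius $1/\sigma$ gives
$$
\bigl|\partial_h^je^{-\sigma^2h^2}\bigr|\le j!\,\sigma^je^{-\sigma^2h^2+2\sigma|h|+1}\le(4\mu)^je^{-\sigma^2h^2+2\sigma|h|+1},
$$
and the $j$-th derivative of $\frac{\sin\mu h}{\mu h}=\int_0^1\cos(\tau\mu h)\,d\tau$ is bounded by $\mu^j$. By Leibniz' rule, $\|T^{(n)}\|_{L^\infty}\le\sigma^{-1}(C\mu)^n$. Therefore
$$
\|T''\|_{L^\infty}\le C\mu\,(\mu/\sigma)^{2/n}\le C\mu\,n^{2/n}\le C\mu .
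$$

Finally, let $0\le h\le1/\mu$. By \eqref{eq:FG} and \eqref{eq:F}, $|T(0)|$ and $|T(h)|$ are at most $C\vartheta/\mu$. Since $|T(-h)-2T(0)+T(h)|\le h^2\|T''\|_{L^\infty}$ and $|G(-h)|\le C|T(-h)|$, another application of \eqref{eq:FG} gives
$$
|F(-h)|\le C\vartheta\mu^{-1}+C\mu h^2 .
$$
Comparing this with \eqref{eq:corner} at $h=\eps/\mu$, we find that $c\eps\le C\eps^2+C\vartheta$ for all $\eps\in(0,1]$. Fixing $\eps$ small, we conclude that $\vartheta\ge c$.
\end{proof}

\section{Dependence of the spectrum on the order}\label{sec:order}

We may now prove the bounds $c(t-s)\le\mu_k(t)-\mu_k(s)\le C(t-s)$ of Theorem~\ref{thm:bilip}. We work with one-sided difference quotients, so multiple eigenvalues need no special treatment.

\begin{proof}[Proof of Theorem~\ref{thm:bilip}]
Fix $k\in\N$ and $s>0$, and put $\mu:=\mu_k(s)$. Let $\Sigma$ be the $L^2$-unit sphere in the span of the first $k$ eigenfunctions of order $s$. By Proposition~\ref{prop:growth}, $\Sigma\subset\cH_0^t(\Omega)$ for $0<t<s+\frac12$, and both $M_t(v)$ and $\partial_tM_t(v)$ are continuous on $(0,s+\frac12)\times\Sigma$. The maximum of $M_s$ on $\Sigma$ is $\mu$, and every maximizer $u$ is an eigenfunction with eigenvalue $\mu^{2s}$. For such $u$ we have
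$$
\log\frac{M_t(u)}\mu=\frac1{2t}\log\Bigl(1+2t\int_{\R^N}zE(2tz)|\widehat u|^2d\xi\Bigr).
$$
At $t=s$ the integral equals $Q(u)=0$ and has derivative $J(u)$. Hence, by Propositions~\ref{prop:upper} and \ref{prop:lower},
\begin{equation}\label{eq:HF}
\partial_t\big|_{t=s}M_t(u)=\mu J(u)\in[c,C].
\end{equation}
For $t$ close to $s$, let $v_t$ maximize $M_t$ on $\Sigma$. By the min-max principle and the mean value theorem,
$$
\mu_k(t)-\mu_k(s)\le M_t(v_t)-M_s(v_t)=(t-s)\,\partial_\tau M_\tau(v_t)
$$
for some $\tau$ between $s$ and $t$. As $t\to s$, every accumulation point of $v_t$ in the compact set $\Sigma$ maximizes $M_s$. So \eqref{eq:HF} gives
$$
\limsup_{t\downarrow s}\frac{\mu_k(t)-\mu_k(s)}{t-s}\le C\qquad\text{and}\qquad\liminf_{t\uparrow s}\frac{\mu_k(s)-\mu_k(t)}{s-t}\ge c .
$$
These bounds on the Dini derivatives hold at every $s>0$, and $\mu_k$ is continuous on $[0,\infty)$ by Lemma~\ref{lem:basic}(iii). It follows that $\mu_k(s)-Cs$ is nonincreasing and $\mu_k(s)-cs$ is nondecreasing on $[0,\infty)$.
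\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Theorem~\ref{thm:bilip}, we have $\max\{\mu_1(0),\mu_k(1)-C\}\le\mu_k(0)\le\mu_k(1)$. Weyl's law for the Dirichlet Laplacian therefore shows that
\begin{equation}\label{eq:size}
c\,k^{1/N}\le\mu_k(0)\le C\,k^{1/N}\qquad\text{for $k\in\N$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:logid}
\log\lambda_k^s-s\lambda_k^L=2s\log\Bigl(1+\frac{\mu_k(s)-\mu_k(0)}{\mu_k(0)}\Bigr).
\end{equation}
By \eqref{eq:bilip} and \eqref{eq:size}, the quotient is comparable to $sk^{-1/N}$. This proves \eqref{eq:main}, because $\log(1+\alpha x)/\log(1+x)$ lies between $1$ and $\alpha$ for $\alpha,x>0$.

(ii) Let $0<s\le1$ and $\mu=\mu_k(s)$. By \eqref{eq:density} and \eqref{eq:E},
\begin{equation}\label{eq:z2}
z^2|\widehat u|^2d\xi\le2\mu^{-2}(1+|z|)^2e^{-(2+2s)z_+}d\nu ,
\end{equation}
so $\|z(D)u\|_{L^2}^2\le C/\mu$ by Corollary~\ref{cor:moments}. As an $H^s$-limit of functions in $C_c^\infty(\Omega)$, the function $u$ lies in the form domain of $L_\Omega$. Since $z(D)u\in L^2$, it lies in the operator domain. Recalling that $m(D)u$ vanishes in $\Omega$, we have
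$$
(L_\Omega-2\log\mu)u=2z(D)u=2(z-m)(D)u\qquad\text{in $\Omega$.}
$$
We claim that
\begin{equation}\label{eq:residual}
\|(L_\Omega-2\log\mu)u\|_{L^2(\Omega)}\le Cs\mu^{-1/2}.
\end{equation}
For $s\ge\frac14$ this follows from the first representation. For $s\le\frac14$ we use the second one. By \eqref{eq:E} we have $|z-m|\le sz^2e^{2sz_+}$, and so \eqref{eq:z2} and Corollary~\ref{cor:moments} give
$$
\int(z-m)^2|\widehat u|^2d\xi\le2s^2\mu^{-2}\int(1+|z|)^4e^{-(2-2s)z_+}d\nu\le\frac{Cs^2}\mu .
$$
This proves \eqref{eq:residual}. Finally, $0\le2\log\mu-\lambda_k^L\le Csk^{-1/N}$ by (i), and $\mu\ge ck^{1/N}$ by \eqref{eq:size}. Thus (ii) follows.
\end{proof}

\section{Optimality of the Lipschitz condition}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:sharp}. We assume that $N\ge2$ and write $|\partial\Omega|$ for the surface measure of the boundary. We use the trace formula of Ba\~nuelos, Kulczycki and Siudeja \cite[Theorem 1.1]{BKS}: if $\Omega$ is a bounded Lipschitz domain and $0<t<1$, then
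\begin{equation}\label{eq:BKS}
\sum_{k}e^{-(\eps\mu_k(t))^{2t}}=\frac{|\Omega|}{(2\pi\eps)^N}\int_{\R^N}e^{-|\xi|^{2t}}d\xi-\bigl(\alpha_{N,t}|\partial\Omega|+o(1)\bigr)\eps^{1-N}\qquad\text{as $\eps\to0^+$,}
\end{equation}
where $\alpha_{N,t}$ depends only on $N$ and $t$. Combined with the lower bound in Theorem~\ref{thm:bilip}, it shows that the constant in the upper bound has to grow with the perimeter.

\begin{lemma}\label{lem:perimeter}
For $0<s<1$ there is $\gamma_{N,s}>0$ such that every bounded Lipschitz domain $\Omega\subset\R^N$ satisfies
$$
\sup_{k\in\N}\bigl(\mu_k(s)-\mu_k(0)\bigr)\ge\gamma_{N,s}\frac{|\partial\Omega|}{|\Omega|}.
$$
\end{lemma}

\begin{proof}
Let $\phi(r):=e^{-r^s}$. This function is decreasing and convex, and
$$
\phi(r)=\frac1{2\sqrt\pi}\int_0^\infty e^{-\tau r^{2s}}\,\tau^{-3/2}e^{-\frac1{4\tau}}\,d\tau .
$$
The term $o(1)$ in \eqref{eq:BKS} is bounded for $\eps\in(0,\infty)$. Hence \eqref{eq:BKS} with $t=s$ and dominated convergence give a two-term expansion of $\sum_k\phi(\eps\mu_k(s))$. Formula \eqref{eq:BKS} with $t=s/2$ gives one for $\sum_k\phi(\eps\mu_k(s/2))$. Both leading terms equal $|\Omega|(2\pi\eps)^{-N}\int\phi(|\xi|)\,d\xi$, and therefore
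\begin{equation}\label{eq:tracediff}
\lim_{\eps\to0^+}\eps^{N-1}\sum_k\bigl[\phi(\eps\mu_k(s/2))-\phi(\eps\mu_k(s))\bigr]=\gamma_1|\partial\Omega|
\end{equation}
with $\gamma_1=\gamma_1(N,s)\in\R$. Let $a_*$ and $a^*$ be the infimum and the supremum of $\mu_k(s)-\mu_k(s/2)$ over $k$. By convexity, the $k$-th term of the sum lies between $a_*\eps|\phi'(\eps\mu_k(s))|$ and $a^*\eps|\phi'(\eps\mu_k(s/2))|$.

For $t\in\{s/2,s\}$, let $n_t(r):=\#\{k:\mu_k(t)\le r\}$. Since $\mu_k(t)-\mu_k(1)$ is bounded, Weyl's law shows that $r^{-N}n_t(r)$ is bounded on $(0,\infty)$ and tends to $(2\pi)^{-N}|B_1||\Omega|$ as $r\to\infty$. Thus
$$
\eps^N\sum_k|\phi'(\eps\mu_k(t))|=\int_0^\infty\eps^Nn_t(r/\eps)\,\phi''(r)\,dr\to\gamma_2|\Omega|\qquad\text{as $\eps\to0^+$,}
$$
with the same $\gamma_2=\gamma_2(N,s)>0$ for both values of $t$. From \eqref{eq:tracediff} we infer that
$$
a_*\gamma_2|\Omega|\le\gamma_1|\partial\Omega|\le a^*\gamma_2|\Omega| .
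$$
By Theorem~\ref{thm:bilip} we have $a_*>0$, so $\gamma_1>0$. Since $\mu_k(0)\le\mu_k(s/2)$, the claim holds with $\gamma_{N,s}=\gamma_1/\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Starting from $R_1\equiv2$, we define smooth functions
$$
R_j(\theta):=R_{j-1}(\theta)+\eps_j\sin(K_j\theta_1/\eps_j),\qquad j\ge2,
$$
with $0<\eps_j\le2^{-j}$, so that $1\le R_j\le3$. Let $\Omega_j:=\{r\theta:0\le r<R_j(\theta)\}$. We choose $K_j$, $\eps_j$ and auxiliary numbers $k_j\in\N$, $\eta_j\in(0,1)$ inductively.

For given $K_j$ and all sufficiently small $\eps_j$, we have
$$
|\partial\Omega_j|\ge\int_{S^{N-1}}|\nabla R_j|\ge c_NK_j-\int_{S^{N-1}}|\nabla R_{j-1}|
$$
with a dimensional constant $c_N>0$. We fix $K_j$ so large that the right hand side exceeds $j|B_3|/\gamma_{N,1/j}$. Then we take $\eps_j$ so small that, in addition,
$$
\eps_j\le2^{-j}\eta_i\quad\text{for $2\le i<j$},\qquad\min\{2\eps_j,K_jt\}\le2^{-j}\varpi(t)\quad\text{for $t>0$.}
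$$
The last condition can be met because $\varpi$ is positive and nondecreasing and $\varpi(t)/t\to\infty$ as $t\to0$. By Lemma~\ref{lem:perimeter}, there are $k_j\in\N$ and $\eta_j\in(0,1)$ with
\begin{equation}\label{eq:hump}
\frac{\mu_{k_j}(1/j,\Omega_j)}{1+\eta_j}-\frac{\mu_{k_j}(0,\Omega_j)}{1-\eta_j}>j .
\end{equation}

The functions $R_j$ converge uniformly to a continuous function $R:S^{N-1}\to[1,3]$ with modulus of continuity $\varpi$, and $|R-R_j|\le\eta_j$. The associated domain $\Omega$ thus satisfies $(1-\eta_j)\Omega_j\subset\Omega\subset(1+\eta_j)\Omega_j$. By \eqref{eq:hump} and Lemma~\ref{lem:basic}(i),
$$
\mu_{k_j}(s,\Omega)-\mu_{k_j}(0,\Omega)>j\qquad\text{whenever $j\ge\max\{2,1/s\}$.}
$$
Since $B_1\subset\Omega\subset B_3$, both $\mu_k(0,\Omega)$ and $\mu_k(s,\Omega)$ are comparable to $k^{1/N}$ for fixed $s$, by domain monotonicity and by \eqref{eq:bilip} and \eqref{eq:size} for balls. By \eqref{eq:logid}, the quantity $k^{1/N}(\log\lambda_k^s(\Omega)-s\lambda_k^L(\Omega))$ is then comparable to $\mu_k(s,\Omega)-\mu_k(0,\Omega)$, and so it is unbounded in $k$.
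\end{proof}

\end{document}
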